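\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introdefinition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[The type of a unimodular random ideal polyhedron]
{The type of a unimodular random ideal hyperbolic polyhedron:
a classification without angle or moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
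An ideal angled graph is an infinite planar map whose edges carry angles
subject to Rivin's conditions. For every ergodic unimodular random ideal angled
graph, we decide whether it is realized by an ideal polyhedron of parabolic
type, of hyperbolic type, or of neither. When the mean degree is finite, the
type is parabolic if the expected geometric characteristic is zero and
hyperbolic otherwise. Ge, Lu, Wang and Zhou obtained this under two uniform
bounds on the angles, and we remove both. When the mean degree is infinite, the
type is never parabolic, and it is hyperbolic exactly when no ray of edges has
summable dihedral angles. Such rays can occur under every sublinear moment
condition on the degree.

We also settle a conjecture of the same authors on the combinatorial Ricci
flow: it holds in a stronger form when the mean degree is finite, and one of
its implications fails in general. The main tools are an averaged Ring Lemma
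and a maximum principle for the mean hyperbolic volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivin \cite{Riv96} described the dihedral angles of finite convex ideal
polyhedra in $\mathbb H^3$ by a system of linear conditions. The same conditions
make sense on an infinite planar map. One then asks whether they are realized
by a polyhedron whose vertices accumulate at a single point, or along a circle.
Ge, Lu, Wang and Zhou \cite{GLWZ} showed that for unimodular random data the
answer is governed by the mean of one local quantity, provided that the angles
satisfy two uniform bounds and the mean degree is finite. In this paper we
answer the question with none of these three hypotheses.

\subsection{Ideal angled graphs and their realizations}

Let $G=(V,E)$ be a simple graph which is the $1$-skeleton of a locally finite
cellular decomposition of the oriented plane, with face set $F$. Each face is
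bounded by a cycle, and two faces share at most one edge, so all degrees are at
least three. Paths and cycles are always simple. Given $\Theta:E\to(0,\pi)$, put
$\theta=\pi-\Theta$. The \emph{length} of a set of edges $\gamma$ is
$\theta(\gamma)=\sum_{e\in\gamma}\theta_e$.

Following \cite{GLWZ}, we call $(G,\Theta)$ an \emph{ideal angled graph} (IAG) if
\begin{align}
\tag{$C_1$} \theta(\partial f)&=2\pi &&\text{for every face } f,\\
\tag{$C_2$} \theta(\gamma)&>2\pi &&\text{for every non-facial cycle }\gamma.
\end{align}
It is \emph{tame} if the infimum of the lengths in $(C_2)$ exceeds $2\pi$. The
\emph{geometric characteristic} of a vertex is
\[
T(v)=2\pi-\sum_{e\ni v}\Theta_e .
\]

\begin{introdefinition}[Realization and type]
A \emph{realization} of $(G,\Theta)$ consists of open round disks
$D_v\subset\widehat\C$, $v\in V$, and distinct points $a_f$, $f\in F$, each
isolated in $Z=\{a_f:f\in F\}$, with the following properties.
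\begin{enumerate}
\item[(R1)] If $e=vw$ separates the faces $f,f'$, then $\partial D_v$ and
$\partial D_w$ cross at $a_f,a_{f'}$, and the lens $D_v\cap D_w$ has angle
$\Theta_e$. The arcs $\partial D_v\cap D_w$, $w\sim v$, are the components of
$\partial D_v\setminus\{a_f:f\ni v\}$.
\item[(R2)] No disk $D_v$ meets $Z$.
\end{enumerate}
It has \emph{parabolic type} if $Z$ has exactly one accumulation point. It has
\emph{hyperbolic type} if the accumulation set is a circle and $Z$ lies on one
side of it. The IAG is \emph{ICP-parabolic} (\emph{ICP-hyperbolic}) if it has a
realization of parabolic (hyperbolic) type.
\end{introdefinition}

The circles form an ideal circle pattern (ICP). Under the usual correspondence,
a realization is the same thing as a convex ideal polyhedron with vertex set
$Z$, dual graph $G$ and dihedral angles $\Theta$: the planes of its faces are
bounded by the circles $\partial D_v$. The two types are those of
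\cite{GYZ,GLWZ}.

By (R1) and (R2), the closed disks miss the accumulation set of $Z$. So after a
M\"obius transformation they lie in $\C$ in the parabolic case, and in the unit
disk $\D$ in the hyperbolic case. No IAG is of both types
(Lemma~\ref{lem:schwarz}).

\subsection{The classification theorem}

\begin{theorem}[Geometric dichotomy]\label{thm:main}
Let $(G,\rho,\Theta)$ be an ergodic unimodular random IAG with
$\E[\deg(\rho)]<\infty$. Then $\E[T(\rho)]\le0$, and the following are
equivalent:
\begin{enumerate}
\item $\E[T(\rho)]=0$ (respectively, $\E[T(\rho)]<0$);
\item $(G,\Theta)$ is almost surely ICP-parabolic (respectively, ICP-hyperbolic);
\item $G$ is invariantly amenable (respectively, invariantly non-amenable);
\item $G$ is almost surely VEL-parabolic (respectively, VEL-hyperbolic).
\end{enumerate}
\end{theorem}

Here VEL stands for vertex extremal length. The new assertion is the equivalence
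with (2), which includes the existence of the polyhedron. In
\cite[Theorems 1.2 and 1.3]{GLWZ} it is obtained for tame IAGs with
$\sup\Theta<\pi$. These bounds exclude every model with angles arbitrarily close
to $0$ or to $\pi$, such as the Poisson--Delaunay tessellations.

When the mean degree is infinite, an obstruction appears. A \emph{thin ray} is
an infinite path $e_1^*,e_2^*,\dots$ in the dual graph $G^*$, that is, along the
edges of the polyhedron, with $\sum_n\Theta_{e_n}<\infty$.

\begin{theorem}[Infinite mean degree]\label{thm:infinite}
Let $(G,\rho,\Theta)$ be an ergodic unimodular random IAG with
$\E[\deg(\rho)]=\infty$. Then $\E[T(\rho)]=-\infty$. Almost surely, $(G,\Theta)$
is not ICP-parabolic, and it is ICP-hyperbolic if and only if it has no thin
ray. There is no thin ray if the IAG is tame, or if $\sup\Theta<\pi$.
\end{theorem}

Thus \emph{any one} of the three hypotheses of \cite{GLWZ} suffices for the
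equivalence of (1) and (2). They cannot all be dropped, and the first moment is
the exact threshold.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $g:\mathbb N\to[0,\infty)$ satisfy $g(k)=o(k)$. There is an ergodic
unimodular random IAG with $\E[g(\deg(\rho))]<\infty$ which is neither
ICP-parabolic nor ICP-hyperbolic.
\end{theorem}

\subsection{An averaged Ring Lemma and the mean volume}

Without uniform bounds on the angles, the degrees do not control the ratios of
neighboring radii. We use an estimate on average instead. Let $m(v)$ be the least
length of an edge at $v$, and let $\ell(v)$ be the infimum of the lengths of the
non-facial cycles through $v$. Put
\[
\delta(v)=\frac{m(v)}{4\deg(v)}\Bigl(1-\frac{2\pi}{\ell(v)}\Bigr),
\qquad \delta_{vw}=\min\{\delta(v),\delta(w)\}.
\]
For $A\subset V$, let $E(A)$ be the set of edges with at least one endpoint in $A$.

\begin{theorem}[Averaged Ring Lemma]\label{thm:ring}
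Let $(G,\Theta)$ be any IAG and let $W\subset V$ be finite. There is a unique
hyperbolic circle pattern metric $r$ with zero curvature on $W$ and $r=\infty$
off $W$. The function $u^W=\log\tanh(r/2)$ satisfies
\[
\sum_{vw\in E(W)}\delta_{vw}\,|u^W_v-u^W_w|\le 2\,|E(W)| .
\]
\end{theorem}

When $\E[T(\rho)]=0$, we show that unimodularity forces $\ell(v)>2\pi$ at every
vertex. The finite patterns then have a non-degenerate Euclidean limit, and this
limit is the unique maximizer of the mean hyperbolic volume per face. A lemma of
Benjamini and Schramm leaves at most one accumulation point in $\C$. Inversion in
such a point would produce a second maximizer, so there is none.

\subsection{The combinatorial Ricci flow}

Let $K_v$ be the curvature at $v$ of a hyperbolic circle pattern metric
$r\in(0,\infty)^V$, and consider the flow
\begin{equation}\label{eq:flow}
\frac{dr_v}{dt}=-K_v\sinh r_v ,\qquad t\ge 0.
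\end{equation}
Conjecture 6.2 of \cite{GLWZ} predicts that three properties of an ergodic
unimodular IAG are equivalent: $\E[T(\rho)]<0$, ICP-hyperbolicity, and
convergence of \eqref{eq:flow} from some initial metric to a metric of zero
curvature.

\begin{theorem}[Ricci flow]\label{thm:flow}
Let $(G,\rho,\Theta)$ be an ergodic unimodular random IAG. Almost surely,
\eqref{eq:flow} has a solution from every initial metric, and the following hold.
\begin{enumerate}
\item If $\E[T(\rho)]=0$, every solution tends to $0$ at every vertex.
\item If $\E[T(\rho)]<0$, there is a metric $r^\infty$ of zero curvature.
\item If $-\infty<\E[T(\rho)]<0$, every solution with $\inf_v r_v(0)>0$ converges
pointwise to $r^\infty$, the radius function of a realization of hyperbolic type.
\end{enumerate}
\end{theorem}

So the first and third properties in the conjecture are always equivalent, and
the second implies them. The whole conjecture holds when the mean degree is
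finite, even with an arbitrary constant initial metric. By
Theorem~\ref{thm:sharp} it is false in general.

\subsection{Background and related work}

The equivalence of (1), (3) and (4) in Theorem~\ref{thm:main} comes from
Angel--Hutchcroft--Nachmias--Ray \cite{AHNR} together with the Gauss--Bonnet
identity of \cite{GLWZ}. The dichotomy for trivalent polyhedra in \cite{GLWZ2}
also assumes $\sup\Theta<\pi$.

In the deterministic theory, Ge--Yu--Zhou \cite{GYZ} construct embedded patterns
when $\sup\Theta<\pi$. They identify the ICP type with the VEL type if, in
addition, the IAG is tame and has bounded degree, and they show by an example that
the two types can differ for general angles. B\"ucking \cite{Buck} proves rigidity
theorems and a type criterion. Du--Li--Yu \cite{DLY} dispense with tameness for
trivalent $G$, keeping $\sup\Theta<\pi$. Theorem~\ref{thm:main} shows that
unimodularity with finite mean degree replaces all these conditions. In
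particular, $G$ may contain infinite paths of finite length.

Several ingredients below are borrowed. The angle formulas are those of
Bobenko--Springborn \cite{BoSp}. Coherent angle systems, the associated
inequalities for finite sets, and volume maximization for finite patterns are due
to Rivin \cite{Riv94,Riv03} and Bobenko--Springborn. Exhaustion by patterns with
boundary horocycles and the comparison arguments of Lemmas~\ref{lem:comparison}
and~\ref{lem:schwarz} are standard; see \cite{He,Buck,GYZ,DLY}. Area comparisons
related to the one in Proposition~\ref{prop:hyp} appear in \cite{DLY}.
Lemma~\ref{lem:onepoint} is the argument of Benjamini--Schramm \cite{BS}.

\medskip\noindent\textbf{Organization of the paper.}
Section~2 fixes notation and states the results we quote. Section~3 is
deterministic and proves Theorem~\ref{thm:ring}. Sections~4 and~5 treat the two
regimes and prove Theorems~\ref{thm:main} and~\ref{thm:infinite}.
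Theorems~\ref{thm:sharp} and~\ref{thm:flow} are proved in Sections~6 and~7.

\section{Preliminaries}

\subsection{Circle pattern metrics}

We encode hyperbolic radii $r_v\in(0,\infty]$ by
$u_v=\log\tanh(r_v/2)\in(-\infty,0]$. For each face $f$ and each edge $e=vw$ of
$f$, take a hyperbolic triangle $a_fc_vc_w$ with angle $\theta_e$ at $a_f$ and
sides $|a_fc_v|=r_v$, $|a_fc_w|=r_w$. The \emph{center} $c_v$ is an ideal point
if $u_v=0$. By $(C_1)$, the triangles at $a_f$ form a polygon $Q_f$, the
\emph{cell} of $f$. If $f,f'$ share an edge, we glue $Q_f$ to $Q_{f'}$ along the
corresponding side so that $a_f$ and $a_{f'}$ are mirror images.

Put $\alpha_e(x)=\arg(1+\exp(x+i\Theta_e))$. This is an increasing bijection
$\mathbb R\to(0,\Theta_e)$, and
\begin{equation}\label{eq:alpha}
\alpha_e(x)+\alpha_e(-x)=\Theta_e,\qquad
\alpha_e'(x)=\frac{\sin\Theta_e}{2(\cosh x+\cos\Theta_e)}.
\end{equation}
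For $s\ge0$ we have $\alpha_e(-s)\le\arcsin\exp(-s)$, so
\begin{equation}\label{eq:decay}
s\,\alpha_e(-s)\le\tfrac{\pi}{2}\,s\exp(-s)\le1 .
\end{equation}
The angle of the triangle $a_fc_vc_w$ at $c_v$ is
\begin{equation}\label{eq:phi}
\varphi_{vw}(u)=\alpha_e(u_w-u_v)-\alpha_e(u_v+u_w)\in[0,\Theta_e).
\end{equation}
To see this, place $a_f,c_v,c_w$ at $0,-\exp(u_v),\exp(u_w+i\Theta_e)$ in $\D$
and move $c_v$ to the origin. In the Euclidean version of the construction the
angle is $\alpha_e(\log(r_w/r_v))$.

Let $\Phi_v=\sum_{w\sim v}\varphi_{vw}$. The curvature at $v$ is
$K_v=2\pi-2\Phi_v$, and $\Phi_v=0$ if $u_v=0$. Suppose that each vertex of $f$
has $\Phi_v=\pi$ or $u_v=0$. Since degrees are at least three, all angles of
$Q_f$ are then less than $\pi$, so $Q_f$ is convex.

If a realization has its closed disks in $\D$, then $2\varphi_{vw}$ is the angle
which the arc $\partial D_v\cap D_w$ subtends at the hyperbolic center of $D_v$.
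Its hyperbolic radii therefore satisfy $\Phi\equiv\pi$.

Since $|u_w-u_v|\le|u_v+u_w|$, formula \eqref{eq:alpha} shows that $\varphi_{vw}$
is non-decreasing in $u_w$. It increases strictly when the same positive number
is subtracted from $u_v$ and $u_w$. Hence
\begin{equation}\label{eq:mono}
u_v-u'_v>0\ \text{ and }\ u_w-u'_w\le u_v-u'_v\text{ for all }w\sim v
\quad\Longrightarrow\quad \Phi_v(u)<\Phi_v(u').
\end{equation}
Applying this at a positive maximum of $u-u'$ gives the following.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $W$ be finite, $\eps\ge0$ and $u,u'\in(-\infty,0]^V$. Suppose that
$\Phi_v(u)\ge\pi+\eps u_v$ and $\Phi_v(u')\le\pi+\eps u'_v$ for $v\in W$, and that
$u\le u'$ off $W$. Then $u\le u'$.
\end{lemma}

\subsection{Unimodularity and intensities}

Unimodularity means that the rooted marked map $(G,\rho,\Theta)$ satisfies the
mass transport principle \cite{AL}. A construction is \emph{equivariant} if it
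depends measurably on the marked map, commutes with isomorphisms, and does not
use the root.

Let $\mathcal X$ be an equivariant family of objects, such as edges, faces or
finite clusters, each attached to a finite non-empty vertex set $V(X)$. For an
equivariant weight $h\ge0$ define the \emph{intensity}
\[
\iota(\mathcal X;h)=\E\sum_{X\in\mathcal X:\ \rho\in V(X)}\frac{h(X)}{|V(X)|},
\qquad \iota(\mathcal X)=\iota(\mathcal X;1).
\]
By mass transport, an equivariant redistribution of weight among such objects
preserves the total intensity. A family of intensity zero is almost surely empty.
If the weight sent has finite intensity, no object receives infinite weight.

For an equivariant function $h$ of oriented edges we also write
$\av h=\E\sum_{w\sim\rho}h(\rho,w)$. This defines a measure of total mass
$\E[\deg(\rho)]$ which is invariant under reversing the edge.

By $(C_1)$, the angles $\Theta_e$ around a face $f$ add up to $\pi(\deg f-2)$.
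This gives the Gauss--Bonnet identity of \cite[Theorem 1.1]{GLWZ}:
\begin{equation}\label{eq:GB}
2\pi-\E[T(\rho)]=\av\Theta=2\,\iota(E;\Theta)
=\pi\,\E\sum_{f\ni\rho}\Bigl(1-\frac2{\deg f}\Bigr).
\end{equation}
The right side lies between $\frac\pi3\E[\deg(\rho)]$ and $\pi\E[\deg(\rho)]$. So
$\E[T(\rho)]$ is finite if and only if the mean degree is.

\subsection{Quoted results}

In the next statement loops, multiple edges and infinite faces are allowed, and
faces at $\rho$ are counted with multiplicity.

\begin{theorem}[{\cite[Theorem 1]{AHNR}}]\label{thm:AHNR}
Let $(M,\rho)$ be an infinite ergodic unimodular random planar map with
$\E[\deg(\rho)]<\infty$. Then $\E\sum_{f\ni\rho}(1-2/\deg f)\ge2$. Equality holds
if and only if $M$ is invariantly amenable, and if and only if $M$ is almost
surely VEL-parabolic.
\end{theorem}

By ergodic decomposition the inequality does not need ergodicity. Together with
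\eqref{eq:GB} it shows that always $\E[T(\rho)]\le0$. Invariant amenability means
that there are unimodular percolations with finite clusters $\mathcal K(v)$ for
which $\E\bigl[|\partial_E\mathcal K(\rho)|/|\mathcal K(\rho)|\bigr]$ is
arbitrarily small, where $\partial_E$ is the edge boundary.

Let $C\subset\C$ be finite and $a\in C$, and let $\varrho$ be the distance from
$a$ to $C\setminus\{a\}$. The point $a$ is \emph{$(\eta,s)$-supported} if
$B(a,\varrho/\eta)\setminus B(p,\eta\varrho)$ contains at least $s$ points of $C$
for every $p\in\C$.

\begin{lemma}[{\cite[Lemma 2.3]{BS}}]\label{lem:BS}
For each $\eta\in(0,1)$ there is $c(\eta)$ such that, for every finite
$C\subset\C$ and every $s\ge2$, at most $c(\eta)|C|/s$ points of $C$ are
$(\eta,s)$-supported.
\end{lemma}

Finally, let $\Lambda(s)=-\int_0^s\log|2\sin t|\,dt$, so that
$\Lambda(\pi-s)=-\Lambda(s)$. The signed volume $\vol(z_0,z_1,z_2,z_3)$ of an
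ideal tetrahedron is bounded, alternating and M\"obius invariant, and it satisfies
\begin{equation}\label{eq:five}
\sum_{j=0}^4(-1)^j\vol(z_0,\dots,\widehat{z_j},\dots,z_4)=0 .
\end{equation}
If $abc$ is a counterclockwise triangle in $\C$, then $\vol(\infty,a,b,c)$ is the
sum of $\Lambda$ over its three angles. See \cite{Mil82,Zag}.

\section{Finite patterns and the averaged Ring Lemma}

In this section $(G,\Theta)$ is a deterministic IAG.

\subsection{The excess of a finite set}

For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ with a
neighbor in $A$, and let $F(A)$ be the set of faces incident to $A$. Let $H(A)$
be the subgraph of $G^*$ with vertex set $F(A)$ and edges dual to $E(A)$. Each
$v\in A$ is surrounded by a cycle of $H(A)$. For $f\in F(A)$, let $d_f\ge2$ be
its degree in $H(A)$, and put $b_f=\theta(\partial f\setminus E(A))$. By $(C_1)$,
\begin{equation}\label{eq:face}
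\frac12\sum_{e\in\partial f\cap E(A)}\Theta_e=\frac\pi2(d_f-2)+\frac{b_f}2 .
\end{equation}
The \emph{excess} of a finite set $A$ is $\ex(A)=\sum_{e\in E(A)}\Theta_e-\pi|A|$.

\begin{lemma}\label{lem:excess}
If $A$ is finite and non-empty, then $\ex(A)>0$ and
$\ex(A)\ge\sum_{w\in\partial A}\deg(w)\delta(w)$.
\end{lemma}

\begin{proof}
The excess is additive over the components of $H(A)$, so assume that $H(A)$ is
connected. The boundaries of the faces in $F(A)$ then form a $2$-connected graph,
whose outer boundary is a cycle $\gamma$. This cycle encloses $A$, so it is
non-facial, and none of its edges is in $E(A)$.

Let $N$ be the set of $w\in\partial A$ all of whose edges are in $E(A)$. Every
vertex of $A\cup N$ gives a bounded face of $H(A)$. Euler's formula yields
$|E(A)|-|F(A)|\ge|A|+|N|-1$. Summing \eqref{eq:face}, we get
\[
\ex(A)\ge\pi|N|+\frac12\bigl(\theta(\gamma)-2\pi\bigr)
+\frac12\Bigl(\sum_{f\in F(A)}b_f-\theta(\gamma)\Bigr).
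\]
All three terms are non-negative, and the second is positive by $(C_2)$.

The first term is at least $\sum_{w\in N}m(w)/4$. For the second,
\[
\theta(\gamma)-2\pi=\theta(\gamma)\Bigl(1-\frac{2\pi}{\theta(\gamma)}\Bigr)
\ge\sum_{w\in\gamma}m(w)\Bigl(1-\frac{2\pi}{\ell(w)}\Bigr).
\]
Any other $w\in\partial A$ has two consecutive edges of which exactly one is in
$E(A)$. The other one contributes to some $b_f$ and is not on $\gamma$. An edge
arises in this way from at most two vertices, so the third term is at least the
sum of $m(w)/4$ over these $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}

We first record what happens when radii collapse. Suppose that $u^k\to u$
pointwise in $[-\infty,0]^V$, and let $A=\{u=-\infty\}$. By \eqref{eq:alpha} and
\eqref{eq:phi},
\begin{equation}\label{eq:collapse}
\one_A(v)\varphi_{vw}(u^k)+\one_A(w)\varphi_{wv}(u^k)\longrightarrow\Theta_{vw}
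\qquad\text{for all }vw\in E(A).
\end{equation}

\begin{lemma}\label{lem:exist}
For finite $W$ and $\eps\ge0$ there is a unique $u=u^{W,\eps}\in(-\infty,0]^V$
with $u=0$ off $W$ and $\Phi_v(u)=\pi+\eps u_v$ on $W$. It is negative on $W$,
non-increasing in $W$ and non-decreasing in $\eps$. Moreover
$u^{W,\eps}\ge-\pi/\eps$ for $\eps>0$, and $u^{W,\eps}\to u^{W,0}$ as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
Uniqueness and monotonicity follow from Lemma~\ref{lem:comparison}. For $\eps>0$,
consider the functions $u\in[-\pi/\eps,0]^V$ that vanish off $W$ and satisfy
$\Phi_v(u)\ge\pi+\eps u_v$ on $W$. This set contains $-(\pi/\eps)\one_W$, is
compact, and is closed under maxima. So it has a largest element. This element is
negative on $W$, because $\Phi_v=0$ when $u_v=0$. It satisfies the equation at
each $v\in W$, since otherwise $u_v$ could be raised.

Now let $\eps\downarrow0$. If the decreasing limit were $-\infty$ on a non-empty
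set $A$, then $\Phi_v(u^{W,\eps})\le\pi$ and \eqref{eq:collapse} would give
$\ex(A)\le0$. This contradicts Lemma~\ref{lem:excess}. So the limit is finite,
and it solves the problem with $\eps=0$.
\end{proof}

We write $u^W=u^{W,0}$.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Let $u=u^W$ and $A_t=\{v:u_v<-t\}$. By Lemma~\ref{lem:excess}, $\ex(A_t)$ is at
least the sum of $\delta_e$ over the edges with exactly one endpoint in $A_t$.
Integrating over $t>0$ gives
\[
\sum_{vw\in E(W)}\delta_{vw}|u_v-u_w|
\le\sum_{vw\in E(W)}\Theta_{vw}\max\{|u_v|,|u_w|\}-\sum_{v\in W}\Phi_v(u)|u_v| .
\]
Consider an edge $e=vw$ with $x=u_w-u_v\ge0$, and put $y=u_v+u_w$. By
\eqref{eq:alpha} and \eqref{eq:phi}, its contribution to the right side is
\[
\Theta_e|u_v|-\varphi_{vw}|u_v|-\varphi_{wv}|u_w|
=x\,\alpha_e(-x)+|y|\,\alpha_e(-|y|).
\]
This is at most $2$ by \eqref{eq:decay}.
\end{proof}

\subsection{Limits of finite patterns}

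\begin{lemma}\label{lem:embed}
Let $W_n$ be finite sets such that each vertex lies in $W_n$ for all large $n$.
Assume one of the following.
\begin{enumerate}
\item[(H)] $u^{W_n}\to u\in(-\infty,0)^V$ pointwise. Let $X$ be $\D$ with its
hyperbolic metric, and let $r$ be the radii encoded by $u$.
\item[(E)] $u^{W_n}_v\to-\infty$ and $u^{W_n}_w-u^{W_n}_v\to\log(r_w/r_v)$ for all
$v,w$, where $r\in(0,\infty)^V$. Let $X=\C$.
\end{enumerate}
Then there is a realization with closed disks in $X$ and radii $r$. Its cells
$Q_f$ are compact, and they are the Voronoi cells of $Z$ in $X$. They tile an
open set $\Omega\subset X$ and are locally finite in $\Omega$.
\end{lemma}

\begin{proof}
First fix a finite set $W$ and a cycle that encloses it. Let $\Sigma$ be the
union of the cells of $u^W$ inside this cycle. It is a hyperbolic surface with
geodesic boundary, made of finitely many triangles. In each triangle with an
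ideal vertex $c_v$, normalize the Busemann function of $c_v$ to vanish at $a_f$.
These functions agree across the glued sides. Hence the horocycles around $c_v$
close up, and $\Sigma$ is complete. Its universal cover is therefore a convex
subset of the hyperbolic plane, tiled by lifts of the cells.

Let $z$ be a generic point of a lifted cell with marked point $a$, and let $a'$
be any other marked point. Follow the segment from $a'$ to $z$. Each side it
crosses lies on the bisector of the marked points of the two adjacent cells. So
at each crossing, the distance from $z$ to the current marked point decreases.
Thus $d(z,a)\le d(z,a')$. Letting $z$ tend to a finite center, we see that no
marked point lies in the open disk about that center.

Now let $J$ be a closed disk bounded by a cycle of $G$. Such disks exhaust the
plane. For large $n$ all vertices of $J$ are in $W_n$, so $J$ lifts to the
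universal cover. Thus for $u^{W_n}$ the triangles of $J$ develop with disjoint
interiors, and no open disk of $J$ contains a marked point of $J$. Both
properties pass to the limit. In case (E) we first put a fixed center at $0$ and
rescale, so that the triangles converge to Euclidean ones.

The limit metric has zero curvature and the plane is simply connected. So we
obtain a developing map into $X$ which is a local homeomorphism. If it were not
injective, two distinct triangles would have overlapping interiors. Hence it is a
homeomorphism onto an open set $\Omega$. In particular the points $a_f$ are
distinct and isolated. Property (R1) holds by construction, and (R2) was shown
above.

The convex polygon $Q_f$ is cut out by bisectors between $a_f$ and other points
of $Z$, so it contains the Voronoi cell of $a_f$. By (R2) its vertices lie in
that Voronoi cell, so the two coincide.
\end{proof}

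\subsection{Two obstructions}

\begin{lemma}\label{lem:schwarz}
If some $u\in(-\infty,0)^V$ satisfies $\Phi(u)\equiv\pi$, then $(G,\Theta)$ is not
ICP-parabolic. In particular no IAG is of both types.
\end{lemma}

\begin{proof}
Suppose that there is a realization accumulating only at $\infty$. The set $W$ of
vertices with $\overline{D_v}\subset B(0,R)$ is finite. On $W$, let $u'$ encode
the radii in the hyperbolic metric of $B(0,R)$, and put $u'=0$ off $W$.

For $v\in W$ and $w\sim v$, let $2\beta_{vw}$ be the angle which
$\partial D_v\cap D_w$ subtends at the hyperbolic center of $D_v$. If $w\in W$,
then $\beta_{vw}=\varphi_{vw}(u')$. If $w\notin W$, then
$\beta_{vw}\ge\varphi_{vw}(u')$. Indeed, $D_w$ is determined by the arc and by
$\Theta_{vw}$, and by continuity every smaller half-angle is produced by a disk
of finite hyperbolic radius.

Thus $\Phi_v(u')\le\pi$ on $W$, and $u\le u'$ by Lemma~\ref{lem:comparison}. But
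$u'_v\to-\infty$ as $R\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:thin}
An IAG with a thin ray is not ICP-hyperbolic, is not tame, and has
$\sup\Theta=\pi$.
\end{lemma}

\begin{proof}
Consider a realization with closed disks in $\D$ and an edge $e=vw$ between
$f$ and $f'$. Let $h$ be the hyperbolic distance from $a_f$ to the line $c_vc_w$,
so that $d(a_f,a_{f'})=2h$. The whole line subtends the angle $2\arccos\tanh h$
at $a_f$, and this exceeds $\theta_e$. Hence $\tanh h<\sin(\Theta_e/2)$. Along a
thin ray the points $a_f$ therefore form a Cauchy sequence, and $Z$ accumulates
inside $\D$.

The symmetric difference of $\partial f$ and $\partial f'$ is an edge-disjoint
union of cycles of total length $2\pi+2\Theta_e<4\pi$. So it is a single
non-facial cycle, and tameness implies $\inf\Theta>0$.

Finally, if a ray enters and leaves a face through $e$ and $e'$, the remaining
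edges of that face have total length $\Theta_e+\Theta_{e'}$. Along a thin ray this
tends to zero, so $\inf\theta=0$.
\end{proof}

\section{Dichotomy theorem: the hyperbolic regime}

From now on $(G,\rho,\Theta)$ is ergodic and unimodular. In this section no moment
is assumed. Define the equivariant function
\[
u^\infty=\inf_{W\text{ finite}}u^W\in[-\infty,0)^V .
\]

\begin{proposition}\label{prop:finite}
Either $u^\infty$ is almost surely finite everywhere, or $\E[T(\rho)]=0$ and
$u^\infty\equiv-\infty$ almost surely.
\end{proposition}

\begin{proof}
For $\eps>0$ let $u^\eps=\inf_Wu^{W,\eps}$. This function is equivariant and
bounded, and $\Phi_v(u^\eps)=\pi+\eps u^\eps_v\le\pi$ for all $v$. Exchanging two
infima gives $u^\eps\downarrow u^\infty$ as $\eps\downarrow0$. Put
$A=\{u^\infty=-\infty\}$. Let each $v\in A$ send $\varphi_{vw}(u^\eps)$ to each
edge $vw$. By \eqref{eq:collapse} and Fatou's lemma,
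\begin{equation}\label{eq:upper}
\iota(E(A);\Theta)\le\pi\,\iota(A).
\end{equation}
Split $A=A_0\cup A_1$, according to whether the dual cycle around a vertex lies in
a finite or an infinite component of $H(A)$. By Lemma~\ref{lem:excess},
\begin{equation}\label{eq:A0}
\iota(E(A_0);\Theta)\ge\pi\,\iota(A_0),
\end{equation}
with strict inequality unless $A_0$ is almost surely empty. We claim that also
\begin{equation}\label{eq:A1}
\iota(E(A_1);\Theta)\ge\pi\,\iota(A_1)+\tfrac12\,\iota(F(A_1);b).
\end{equation}

Let $N=\{f\in F(A_1):d_f\ge3\}$. By \eqref{eq:face} it suffices to prove
$\iota(N;d-2)\ge2\,\iota(A_1)$, and we may assume $\iota(A_1)>0$. Every edge of
$H(A_1)$ lies on the cycle around some $v\in A_1$. That cycle meets $N$, because
its component is infinite. So suppressing the vertices of degree two turns each
component into an infinite planar map with vertices in $N$. Each $v\in A_1$ gives
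a finite face of one of these maps.

By \eqref{eq:face} and \eqref{eq:upper},
$\iota(N;d)\le3\,\iota(N;d-2)<\infty$. Root at a vertex of $N$ according to the
probability measure $\iota(N;\cdot)/\iota(N)$. The map containing the root is
then unimodular with finite mean degree, and Theorem~\ref{thm:AHNR} gives
\[
\iota(N;d)-2\,\iota(\text{finite faces})\ge2\,\iota(N).
\]
This proves \eqref{eq:A1}.

Comparing \eqref{eq:upper}, \eqref{eq:A0} and \eqref{eq:A1}, we find that almost
surely $A_0=\emptyset$ and $b_f=0$ on $F(A)$. Since $G^*$ is connected, either
$A=\emptyset$ or $E(A)=E$. By ergodicity one of these holds almost surely. In the
second case
\[
\pi\le\pi-\tfrac12\E[T(\rho)]=\iota(E;\Theta)\le\pi\,\iota(A)\le\pi ,
\]
so $\E[T(\rho)]=0$ and $A=V$.
\end{proof}

\begin{proposition}\label{prop:hyp}
Suppose that $\E[T(\rho)]<0$. Almost surely, $u^\infty$ encodes the radii of a
realization in $\D$, and this realization has hyperbolic type unless there is a
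thin ray.
\end{proposition}

\begin{proof}
The realization is given by Proposition~\ref{prop:finite} and
Lemma~\ref{lem:embed}(H). It is equivariant up to isometry. All metric notions
below are hyperbolic.

\emph{Step 1: every bounded set contains finitely many centers.}
Let $S_w$ be the union of the triangles with vertex $c_w$. For $R\in\mathbb N$,
send mass $\area(S_w\cap B(c_v,R))$ from $v$ to $w$. Each vertex sends at most
twice the area of a ball of radius $R$. If a bounded set contained infinitely many
centers, some vertex would receive infinite mass for large $R$.

\emph{Step 2: for every bounded set $B$, the angles $\Theta_{vw}$ of the edges
whose segment $c_vc_w$ meets $B$ are summable.}
Put $M=\sup_{z\in B}d(z,Z)$. Let $z\in B$ lie on the segment of $e=vw$, and let
$f$ be a face at $e$. Since $Q_f$ is a Voronoi cell, $d(z,a_f)\le M$. So the
perpendicular from $a_f$ to the line $c_vc_w$ has length $h\le M$, and its foot is
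within distance $M$ of $z$.

By Step 1, for all but finitely many such edges the segment extends at least one
unit on both sides of the foot. Then $a_fc_vc_w$ contains an isosceles triangle
$\Delta_e$ with apex $a_f$, height $h$ and base $2$. Its apex angle $2\beta$ is at
most $\theta_e$, and
\[
\cot\beta=\frac{\sinh h}{\tanh1},\qquad
\tan\frac{\area\Delta_e}4=\tanh\frac h2\,\tanh\frac12 .
\]
Hence $\Theta_e\le\pi-2\beta\le C(M)\area\Delta_e$. The triangles $\Delta_e$ have
disjoint interiors and lie in a bounded set. This proves the claim.

\emph{Step 3: if $Z$ accumulates at a point $p\in\D$, there is a thin ray.}
Such a point is not in $\Omega$. Choose a geodesic segment from a point of $\Omega$
to $p$ that avoids all centers, and follow it until it first leaves $\Omega$. It
passes through infinitely many cells, since finitely many cells form a compact
subset of $\Omega$. Consecutive cells share a side, and by convexity no cell is
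visited twice. The resulting ray in $G^*$ is thin by Step 2.

\emph{Step 4: $Z$ accumulates at every $\xi\in\partial\D$.}
Otherwise each closed horodisk at $\xi$ contains finitely many points of $Z$, so
there is a smallest one that meets $Z$, say at $a_f$. The geodesic ray from $a_f$
to $\xi$ then lies in the Voronoi cell $Q_f$. This is impossible, as $Q_f$ is
compact.
\end{proof}

\begin{lemma}\label{lem:nothin}
If $\E[\deg(\rho)]<\infty$, then almost surely there is no thin ray.
\end{lemma}

\begin{proof}
By $(C_1)$, a face has at most two edges with $\Theta_e<\pi/3$. The duals of these
edges therefore form disjoint paths and cycles. Fix a rational $\eta>0$. Let each
of these edges with $\Theta_e<\eta$ send unit mass, in each direction along its
component, to the first edge with angle at least $\eta$, if there is one. Since
$\iota(E)<\infty$, no edge receives infinite mass.

A tail of a thin ray would lie in one of these components. For small $\eta$ it
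would contain a last edge with angle at least $\eta$, and that edge would receive
infinite mass.
\end{proof}

\section{Dichotomy theorem: the parabolic regime}

In Subsections 5.1--5.3 we assume $\E[T(\rho)]=0$. By \eqref{eq:GB} and
Theorem~\ref{thm:AHNR}, $\E[\deg(\rho)]\le6$ and $G$ is invariantly amenable.

Choose percolations with finite clusters and
$\E\bigl[|\partial_E\mathcal K_n(\rho)|/|\mathcal K_n(\rho)|\bigr]\le2^{-n}$,
conditionally independent given the marked map. We add them to the marks, so
equivariant constructions may now depend on them. Let $U_n$ be the set of vertices
with no neighbor outside their own cluster. Then the components of $U_n$ are
finite, and $\PP(\rho\notin U_n)\le2^{-n}$ by mass transport. By the
Borel--Cantelli lemma, almost surely every finite set of vertices lies in a single
component of $U_n$ for all large $n$. Also
\begin{equation}\label{eq:bdry}
\av{\one\{\text{the edge has an endpoint outside }U_n\}}
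\le2\,\E[\deg(\rho);\rho\notin U_n]\longrightarrow0 .
\end{equation}
Each edge of $E(U_n)$ lies in $E(W)$ for exactly one component $W$ of $U_n$. So an
inequality between sums over $E(W)$, valid for all components, implies the same
inequality between the averages $\av\cdot$ restricted to $E(U_n)$. We call this
\emph{averaging over components}.

\subsection{No cycles are nearly tight}

A \emph{short line} is a bi-infinite path in $G$ of length at most $\pi$.

\begin{lemma}\label{lem:short}
In any IAG and for any finite $W$, the edges of $E(W)$ that lie on short lines
have total length at most $3\pi|\partial W|$.
\end{lemma}

\begin{proof}
Work in the graph $(W\cup\partial W,E(W))$, and let $h$ be the $\theta$-distance
to $\partial W$. Join each $v\in W$ to a parent, the next vertex on a shortest
path to $\partial W$. This gives a forest with one tree rooted at each vertex of
$\partial W$.

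Call an edge $e=xy$ outside the forest a \emph{link} if $h(x)+\theta_e+h(y)<\pi$.
Let $P_e$ consist of $e$ and the tree paths from $x$ and $y$ to their roots, so
that $\theta(P_e)<\pi$. Every cycle has length at least $2\pi$. Hence a link joins
two different trees, and no two links join the same pair of trees. After
contracting the trees, the links form a simple planar graph on $|\partial W|$
vertices. So there are at most $3|\partial W|$ links.

It remains to show that an edge $e'\in E(W)$ on a short line lies in some $P_e$.
Extend $e'$ along the line in both directions until $\partial W$ is first reached.
The resulting path has length less than $\pi$, so each of its edges is a forest
edge or a link. If $e'$ is a link we are done. Otherwise follow the path through
$e'$ in the direction from parent to child. As long as it uses forest edges, it
keeps moving from parent to child, so it stays in $W$. It must therefore reach a
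link $e$, and $e'\in P_e$ for the first such link.
\end{proof}

\begin{proposition}\label{prop:tame}
Almost surely $\ell(v)>2\pi$ for all $v$. Hence $\delta_e>0$ for all $e$.
\end{proposition}

\begin{proof}
The number $|\partial W|$ is at most the number of edges leaving $W$. Average
Lemma~\ref{lem:short} over the components of $U_n$ and use \eqref{eq:bdry}. This
gives $\av{\theta\,\one\{\text{the edge is on a short line}\}}=0$. So almost
surely there is no short line.

Suppose that $\ell(v)=2\pi$. By $(C_2)$ there are distinct cycles $\gamma_k$
through $v$ with $\theta(\gamma_k)\to2\pi$. By local finiteness we may pass to a
subsequence and find a bi-infinite path $\sigma$, each finite subpath of which
lies in $\gamma_k$ for all large $k$. As $\sigma$ is not short, it has a finite
subpath $\sigma_0$ of length greater than $\pi$. For large $j\ne k$, the paths
$\gamma_j\setminus\sigma_0$ and $\gamma_k\setminus\sigma_0$ are distinct, have the
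same endpoints, and have length less than $\pi$. Their union contains a cycle of
length less than $2\pi$, a contradiction.
\end{proof}

\subsection{The angle system of maximal mean volume}

An \emph{angle system} is an equivariant function $\psi\ge0$ on oriented edges
such that almost surely, for all edges $vw$ and all vertices $v$,
\[
\psi_{vw}+\psi_{wv}=\Theta_{vw},\qquad\sum_{w\sim v}\psi_{vw}=\pi .
\]
For $s\in[0,\Theta_e]$ put $L_e(s)=\Lambda(s)+\Lambda(\Theta_e-s)$. These functions
are continuous and uniformly bounded. By the law of sines,
\[
L_e'(\alpha_e(x))=-\log\frac{\sin\alpha_e(x)}{\sin\alpha_e(-x)}=-x,
\]
so $L_e$ is strictly concave. For an angle system,
$\av{L(\psi)}=2\av{\Lambda(\psi)}$.

Let $u^n$ be the sum of $u^W$ over the components $W$ of $U_n$. It is equivariant,
and it agrees with $u^W$ on $W\cup\partial W$. Put
\[
x^n_{vw}=u^n_w-u^n_v,\qquad y^n_{vw}=u^n_v+u^n_w,\qquad
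\psi^n_{vw}=\alpha_{vw}(x^n_{vw}).
\]

\begin{proposition}\label{prop:max}
There is a unique angle system $\psi^*$ that maximizes $\av{L(\psi)}$. Along a
subsequence, almost surely $u^n_v\to-\infty$ for all $v$, and $x^n_{vw}$ converges
on every edge to a finite limit $x^*_{vw}$ with
$\alpha_{vw}(x^*_{vw})=\psi^*_{vw}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a weak limit.}
We have $\psi^n_{vw}+\psi^n_{wv}=\Theta_{vw}$, so $\av{\psi^n}=\av\Theta/2=\pi$.
By \eqref{eq:phi},
\[
\sum_{w\sim\rho}\psi^n_{\rho w}
=\pi\one_{U_n}(\rho)+\sum_{w\sim\rho}\alpha_{\rho w}(y^n_{\rho w}).
\]
Taking expectations gives $\av{\alpha(y^n)}\le\pi2^{-n}$. Hence almost surely
$y^n\to-\infty$ on every edge, and $\sum_{w}\psi^n_{\rho w}\to\pi$ in $L^1$. Pass
to a subsequence along which $\psi^n$ converges weakly in the $L^2$ space of the
finite measure $\av\cdot$. The limit $\psi^*$ is an angle system; for the vertex
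sums, test against bounded equivariant functions of the initial vertex.

\emph{Step 2: $\psi^n$ is asymptotically maximizing.}
Let $\psi$ be any angle system and $W$ a component of $U_n$. Then
$\sum_{v\in W}u^n_v\sum_{w\sim v}(\varphi_{vw}(u^n)-\psi_{vw})=0$. Since $u^n=0$
on $\partial W$, grouping the terms by edges gives
\[
\sum_{E(W)}x^n(\psi^n-\psi)=\sum_{E(W)}|y^n|\,\alpha(y^n).
\]
Each summand is independent of the orientation of its edge. By concavity,
$L(\psi)\le L(\psi^n)+x^n(\psi^n-\psi)$ on every edge. Therefore
\[
\sum_{E(W)}L(\psi)\le\sum_{E(W)}\bigl(L(\psi^n)+|y^n|\,\alpha(y^n)\bigr).
\]
All terms here are bounded, and $|y^n|\alpha(y^n)\to0$ by \eqref{eq:decay}.
Averaging over components and using \eqref{eq:bdry}, we obtain
\begin{equation}\label{eq:liminf}
\av{L(\psi)}\le\liminf_n\av{L(\psi^n)}.
\end{equation}

\emph{Step 3: almost sure convergence.}
The functional $\av{L(\cdot)}$ is concave and norm continuous, hence weakly upper
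semicontinuous. So $\limsup_n\av{L(\frac12(\psi^n+\psi^*))}\le\av{L(\psi^*)}$.
Together with \eqref{eq:liminf} for $\psi=\psi^*$, this shows that the
non-negative function
\[
L\Bigl(\frac{\psi^n+\psi^*}2\Bigr)-\frac{L(\psi^n)+L(\psi^*)}2
\]
has average tending to zero. Along a further subsequence it tends to zero almost
surely on every edge, and strict concavity gives $\psi^n\to\psi^*$. Now
\eqref{eq:liminf} says that $\psi^*$ is a maximizer. It is unique by strict
concavity.

\emph{Step 4: the limit is non-degenerate.}
We have $x^n\to x^*:=\alpha^{-1}(\psi^*)\in[-\infty,\infty]$. Average
Theorem~\ref{thm:ring} over components and apply Fatou's lemma. This gives
$\av{\delta|x^*|}\le2\,\E[\deg(\rho)]$. By Proposition~\ref{prop:tame}, $x^*$ is
finite. Finally $2u^n_v=y^n_{vw}-x^n_{vw}\to-\infty$.
\end{proof}

Apply Lemma~\ref{lem:embed}(E), with $W_n$ the component of $\rho$ in $U_n$. We
obtain a realization in $\C$ with $\log(r_w/r_v)=x^*_{vw}$. It is equivariant up to
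orientation-preserving similarity, and the arc $\partial D_v\cap D_w$ has angle
$2\psi^*_{vw}$.

\subsection{The maximizer fills the plane}

\begin{lemma}\label{lem:onepoint}
Almost surely $Z$ has at most one accumulation point in $\C$.
\end{lemma}

\begin{proof}
For a component $W$ of $U_n$, let $C_W$ be the set of points $a_f$ such that all
vertices of $f$ lie in $W$. Let $\mathcal S_n$ be the set of faces $f$ for which
$a_f$ is $(\eta,s)$-supported in some $C_W$. By Lemma~\ref{lem:BS},
$\iota(\mathcal S_n)\le c(\eta)\,\iota(F)/s$, and $\iota(F)\le2$.

Let $\varrho_f>0$ be the distance from $a_f$ to $Z\setminus\{a_f\}$. Let
$\mathcal F_\eta$ be the set of faces $f$ for which $Z$ has accumulation points
$p,q$ in the open ball $B(a_f,\varrho_f/\eta)$ with $|p-q|>2\eta\varrho_f$. Every
finite subset of $Z$ eventually lies in a single $C_W$. So for each $s$, every
$f\in\mathcal F_\eta$ belongs to $\mathcal S_n$ for all large $n$. Fatou's lemma
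gives $\iota(\mathcal F_\eta)\le2c(\eta)/s$ for all $s$. Hence almost surely
$\mathcal F_\eta$ is empty for every rational $\eta\in(0,1)$.
\end{proof}

\begin{proposition}\label{prop:para}
Almost surely $Z$ has no accumulation point in $\C$. Hence $(G,\Theta)$ is
ICP-parabolic.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the event that $Z$ has exactly one accumulation point $p\in\C$.
On $\mathcal A$ the point $p$ lies in no closed disk. So $z\mapsto1/(z-p)$ carries
the pattern to another realization by bounded disks, with radii
\[
r'_v=\frac{r_v}{|c_v-p|^2-r_v^2}.
\]
Let $2\psi'_{vw}$ be the angles of its arcs, and put $\psi'=\psi^*$ off
$\mathcal A$. Since $p$ is canonical, $\psi'$ is an angle system. We show that it
is also a maximizer.

Work on $\mathcal A$. Let $z_1,\dots,z_k$ be the points $a_f$, $f\ni v$, in
counterclockwise order on $\partial D_v$, and put $z_{k+1}=z_1$. Triangulate this
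polygon from $z_1$. The angle facing a side is the corresponding $\psi^*_{vw}$.
The two angles facing a diagonal add up to $\pi$, so their values of $\Lambda$
cancel. The same holds in the inverted pattern. By M\"obius invariance,
\begin{align*}
\sum_{w\sim v}\Lambda(\psi^*_{vw})&=\sum_{j=2}^{k-1}\vol(\infty,z_1,z_j,z_{j+1}),\\
\sum_{w\sim v}\Lambda(\psi'_{vw})&=\sum_{j=2}^{k-1}\vol(p,z_1,z_j,z_{j+1}).
\end{align*}
By \eqref{eq:five},
\[
\vol(p,a,b,c)-\vol(\infty,a,b,c)
=\vol(p,\infty,a,b)+\vol(p,\infty,b,c)+\vol(p,\infty,c,a).
\]
When we sum over the triangles the diagonals cancel, and we get
\[
\sum_{w\sim v}\bigl(\Lambda(\psi'_{vw})-\Lambda(\psi^*_{vw})\bigr)
=\sum_{j=1}^k\vol(p,\infty,z_j,z_{j+1}).
\]
The side belonging to an edge $vw$ is traversed in opposite directions by the
polygons of $v$ and $w$. So the right side is the sum over $w\sim v$ of a bounded,
equivariant, antisymmetric function of $(v,w)$, which we set to zero off
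$\mathcal A$. Its mean vanishes by mass transport. Thus
$\av{L(\psi')}=\av{L(\psi^*)}$, and Proposition~\ref{prop:max} gives
$\psi'=\psi^*$ almost surely.

The angles determine the ratios of adjacent radii. So on $\mathcal A$ the power
$|c_v-p|^2-r_v^2$ does not depend on $v$. Then $p$ lies on the radical axis of
every two adjacent circles, and in particular on the lines $z_1z_2$ and $z_2z_3$.
These meet only at the isolated point $z_2\ne p$. Hence $\PP(\mathcal A)=0$.

By Lemma~\ref{lem:onepoint}, the infinite set $Z$ accumulates only at $\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:infinite}}

If $\E[T(\rho)]=0$, the IAG is almost surely ICP-parabolic by
Proposition~\ref{prop:para}, and not ICP-hyperbolic by Lemma~\ref{lem:schwarz}.

If $\E[T(\rho)]<0$, then $u^\infty$ is finite and $\Phi(u^\infty)\equiv\pi$. By
Lemma~\ref{lem:schwarz} the IAG is not ICP-parabolic. By
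Proposition~\ref{prop:hyp} and Lemma~\ref{lem:thin}, it is ICP-hyperbolic exactly
when it has no thin ray.

Together with \eqref{eq:GB} and Lemma~\ref{lem:thin}, this proves
Theorem~\ref{thm:infinite}. Together with Lemma~\ref{lem:nothin}, it proves the
equivalence of (1) and (2) in Theorem~\ref{thm:main}. The remaining equivalences
are \eqref{eq:GB} and Theorem~\ref{thm:AHNR}. \qed

\begin{remark}
In \cite{GYZ,GLWZ} the ICP type is also phrased through local finiteness of the
quadrilaterals $c_va_fc_wa_{f'}$. In the realizations of either type constructed
above, $Z$ is closed in $X$, so its Voronoi cells cover $X$. By
Lemma~\ref{lem:embed}, the quadrilaterals are embedded and locally finite in $\C$
or in $\D$. In $\D$ they are drawn with hyperbolic centers, which is the M\"obius
invariant choice.
\end{remark}

\section{Sharpness of the first moment}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
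\emph{Step 1: a deterministic IAG with a thin ray.}
Let $t_n=2^{-|n|}$ for $n\in\Z$. In the square lattice $\Z^2$, give length
$\pi-t_n$ to the vertical edges with abscissa $n$. Give length $(t_n+t_{n+1})/2$
to the horizontal edges between abscissas $n$ and $n+1$. Then $(C_1)$ holds.

A cycle with at least four vertical edges has length at least $4(\pi-1)>2\pi$. Any
other cycle bounds a rectangle of height one, between abscissas $i<j$, and has
length $2\pi+2\sum_{i<n<j}t_n$. So $(C_2)$ holds. A horizontal ray in the dual
lattice is thin.

\emph{Step 2: a branched cover.}
Since $g(k)=o(k)$, we can choose integers $k_x\ge2$, $x\in\Z^2$, with
\[
\sum_{x\in\Z^2}\frac{1+g(4k_x)}{k_x}<\infty .
\]
Let $\Pi:S\to\C$ be the universal cover of the orbifold $\C$ with a cone point of
order $k_x$ at each $x$ (see \cite[Appendix E]{Mil06}). The surface $S$ is
homeomorphic to the plane. The deck group $\Gamma$ is transitive on fibers, and a
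point over $x$ has stabilizer of order $k_x$. Let $G$ be the preimage of the
lattice, with the lifted angles. Its faces are mapped homeomorphically onto
squares. So $(C_1)$ holds and two faces share at most one edge. Vertices over $x$
have degree $4k_x$.

Let $\gamma$ be a cycle of $G$. For a square $q$, let $N(q)$ count the faces over
$q$ enclosed by $\gamma$. The curve $\Pi(\gamma)$ is the boundary of the chain
$\sum_qN(q)\,q$. So it traverses the edge between squares $q,q'$ at least
$|N(q)-N(q')|$ times, and
\[
\theta(\gamma)\ge\sum_{j\ge1}\theta\bigl(\partial\{N\ge j\}\bigr).
\]
By Step 1, the boundary of a finite non-empty set of squares has length at least
$2\pi$, with equality only for a single square. Hence $\theta(\gamma)>2\pi$ unless
$\gamma$ encloses exactly one face. This proves $(C_2)$ and also excludes double
edges. Thus $G$ is an IAG, and the thin ray lifts to it.

\emph{Step 3: the root.}
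Fix a lift $\tilde x$ of each $x$, and let $\rho=\tilde x$ with probability
proportional to $1/k_x$. For a non-negative $\Gamma$-invariant function $M$ on
pairs of vertices,
\[
\sum_x\frac1{k_x}\sum_{v\in V}M(\tilde x,v)
=\sum_{x,y}\frac1{k_xk_y}\sum_{\sigma\in\Gamma}M(\tilde x,\sigma\tilde y).
\]
The right side does not change when the arguments of $M$ are swapped. So
$(G,\rho,\Theta)$ is unimodular. It is ergodic because the unrooted marked map is
deterministic. We have $\E[g(\deg(\rho))]<\infty$ and $\E[\deg(\rho)]=\infty$. By
Theorem~\ref{thm:infinite}, this IAG is of neither type.
\end{proof}

\section{Combinatorial Ricci flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
In the variable $u$, the flow \eqref{eq:flow} reads $\dot u_v=2(\Phi_v(u)-\pi)$.
Thus $-2\pi\le\dot u_v\le2\pi\deg(v)$, and $\dot u_v=-2\pi$ when $u_v=0$. So the
flow on a finite set $W$, with prescribed non-positive values off $W$, exists for
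all time and is negative on $W$ for $t>0$. Exhausting $V$ and applying the
Arzel\`a--Ascoli theorem gives a solution on $V$ from any initial metric.

We use the following comparison principle. Let $u$ be a subsolution and $u'$ a
supersolution of the flow on a finite set $W$. If $u\le u'$ off $W$ and at time
$0$, then $u\le u'$ at all times. This follows by applying \eqref{eq:mono} at a
positive maximum of $u-u'$ on $W\times[0,t]$.

\emph{Upper bound.}
Solve the flow on $W$ with zero initial and boundary values. By comparison, this
solution is non-increasing in time and at least $u^W$. It therefore converges to a
stationary solution, which is $u^W$. It also dominates every solution $u(t)$ on
$V$. As $W$ is arbitrary,
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}u_v(t)\le u^\infty_v\qquad\text{for all }v.
\end{equation}
If $\E[T(\rho)]=0$, then $u^\infty\equiv-\infty$ by Propositions~\ref{prop:finite}
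and~\ref{prop:para} and Lemma~\ref{lem:schwarz}. This proves (1). Part (2) is
Proposition~\ref{prop:hyp}, with $r^\infty$ encoded by $u^\infty$.

\emph{Lower bound.}
Assume $-\infty<\E[T(\rho)]<0$ and fix $s\in\mathbb N$. The function
$\underline u(t)=u^\infty-s-2\pi t$ is a subsolution. Let $z^W$ solve the flow on
$W$ and agree with $\underline u$ off $W$ and at time $0$. By comparison,
$\underline u\le z^W\le u^\infty$, and $z^W$ increases with $W$. Its limit $z$ is
an equivariant solution on $V$. Any solution with $u(0)\ge-s$ satisfies
$u\ge\underline u$, since $\dot u\ge-2\pi$. Hence $u\ge z^W$ for all $W$, and so
$u\ge z$.

It remains to show that $z(t)\to u^\infty$. Put
\[
q_{vw}(t)=\alpha_{vw}(u^\infty_v+u^\infty_w)-\alpha_{vw}(z_v(t)+z_w(t))\ge0 .
\]
For every equivariant $u$, the function $\alpha_{vw}(u_w-u_v)$ has average
$\av\Theta/2<\infty$. So \eqref{eq:phi} gives
$\E[\Phi_\rho(z(t))]-\pi=\av{q(t)}$, and
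\[
0\le\E[u^\infty_\rho-z_\rho(t)]=s-2\int_0^t\av{q(\tau)}\,d\tau .
\]
Thus almost surely every $q_{vw}$ is integrable on $[0,\infty)$. It is also
Lipschitz, so it tends to zero. Since $z\le u^\infty$, this forces
$z(t)\to u^\infty$. With \eqref{eq:limsup} we get $u(t)\to u^\infty$. The limit
gives a realization of hyperbolic type by Proposition~\ref{prop:hyp} and
Lemma~\ref{lem:nothin}. This proves (3).
\end{proof}

\end{document}
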